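# A thin elastic beam fixed on an arbitrary set at one end: uniform error estimates and the twelve limit regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an anisotropic, heterogeneous, linearly elastic beam of thickness $\varepsilon$. It is clamped on one end face and on an arbitrary set within distance $\varepsilon$ of the other. We construct a one-dimensional model that approximates the beam uniformly over all such sets. For regular data the error is $O(\varepsilon^{1/2})$ for the strain and, for a symmetric elasticity tensor, $O(\varepsilon)$ for the displacement. Both orders are optimal. We then prove that there are exactly twelve limit regimes. The regime is decided by the Newtonian capacity of the set and by two eigenvalues of its electrostatic polarizability tensor.

## 1. Known results and what is new

Consider the beam $(0,1)\times\varepsilon S$, clamped on the face $x_1=1$ and on a set $\varepsilon K$ at the other end. The limit for a fully clamped anisotropic beam is given in [3].

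Casado-Díaz, Luna-Laynez and Murat [1] treat one shrinking patch of fixed smooth shape, $K=\{0\}\times r^\varepsilon S_0$, with a continuous elasticity tensor. They find seven regimes, with critical sizes $r^\varepsilon\approx\varepsilon^3,\varepsilon,\varepsilon^{1/3}$, and give a corrector without a rate. In [2] they treat finitely many small patches on the end face. There the limit also depends on the arrangement: three unaligned patches can act like one or two larger ones. These are the most general results I know for this problem.

Error estimates are known in other settings: fully clamped rods [4, 5], rods with prescribed Robin conditions [6], infinite periodic rods [7], and plates on small supports [8].

This paper proves the following.

1. **Arbitrary supports and optimal rates (Theorem 1).** The set $K\subset[0,1]\times\overline S$ is arbitrary and may depend on $\varepsilon$ in any way. It may be thin, be fractal, or have unboundedly many components. The convergence is uniform in $K$, even for measurable coefficients. For regular data we obtain optimal rates with constants independent of $K$.
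2. **A complete classification (Theorems 2 and 3).** Exactly twelve regimes occur, and we give necessary and sufficient criteria for each. Seven are those of [1]. Some of the others can be produced by several patches, as in [2]. What is new is the criteria and the fact that the list is complete.
3. **Sharp area thresholds valid for every shape (Corollary 4).** For example, fixing any part of the end face of relative area $\gg\varepsilon^{1/2}$ clamps the beam, and $1/2$ is the best exponent.

Section 7 recovers the theorem of [1] as a special case.

The proofs use four classical ideas: Toupin's energy decay argument [9], the Gregory–Wan principle that boundary layers must be decaying states [10], Griso's decomposition of rod displacements [11], and Aubin–Nitsche duality. Uniformity in $K$ comes from an exact identity, Lemma 6, which needs no information about the stress near $K$.

## 2. Setting and results

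### 2.1. The beam

Let $S\subset\mathbb R^2$ be a bounded Lipschitz domain containing $0$, and let $0<\varepsilon\le1/4$. Put
$$\Omega=(0,1)\times S,\qquad \Pi=(0,\infty)\times S,\qquad \Pi_k=(0,k)\times S .$$
Points of $\Omega$ are written $(s,y)$ and points of $\Pi$ are written $\xi=(t,y)$. We identify $y$ with $(0,y_2,y_3)$ and write $b_\perp=(0,b_2,b_3)$ for $b\in\mathbb R^3$. The symmetrized tensor product is $\odot$ and the symmetrized gradient is $e(\cdot)$. The norm and scalar product of $L^2(\Omega)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

For a field $V$ on $\Omega$ set
$$e_y(V)=\partial_2V\odot\mathbf e_2+\partial_3V\odot\mathbf e_3,\qquad e^\varepsilon(V)=\partial_sV\odot\mathbf e_1+\varepsilon^{-1}e_y(V),$$
$$\|V\|_\varepsilon=\|e^\varepsilon(V)\|,\qquad \tilde V(t,y)=V(\varepsilon t,y).$$
Then
$$\|e(\tilde V)\|_{L^2(\Pi_{1/\varepsilon})}=\varepsilon^{1/2}\|V\|_\varepsilon. \tag{1}$$

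Let $K\subset\overline{\Pi_1}$ be any set. Equalities "on $K$" refer to quasi-continuous representatives and hold outside a set of zero Newtonian capacity [13]. On a Lipschitz domain, this representative is defined up to the boundary by any $H^1(\mathbb R^3)$ extension. Such equalities pass to weak $H^1$ limits. On a relatively open part of the boundary they are the usual trace conditions.

Let $\mathcal H=\{V\in H^1(\Omega)^3:V(1,\cdot)=0\}$ and $\mathcal H_K=\{V\in\mathcal H:\tilde V=0\text{ on }K\}$.

The elasticity tensor $A$ is measurable on $\Omega$. It satisfies $|A|\le\overline a$ and $AF:F\ge\underline a|F|^2$ for symmetric matrices $F$, with $\underline a>0$. As in [1], $A$ need not be symmetric. Let $f\in L^2(\Omega)^3$, $h\in L^2(\Omega)^{3\times3}_s$ and $T=\operatorname{diag}(1,\varepsilon,\varepsilon)$.

In the variables $x=(s,\varepsilon y)$, the problem of [1] is to find $U\in\mathcal H_K$ such that
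$$a_\varepsilon(U,V):=\langle Ae^\varepsilon(U),e^\varepsilon(V)\rangle=\langle f,TV\rangle+\langle h,e^\varepsilon(V)\rangle=:\mathcal L(V)\qquad\forall V\in\mathcal H_K. \tag{2}$$

We call the data *regular* if $A\in\operatorname{Lip}([0,1];L^\infty(S))$ and $h\in H^1(0,1;L^2(S))$. Put
$$N_0=\|f\|+\|h\|,\qquad N=\|f\|+\|h\|_{H^1(0,1;L^2(S))}.$$

Constants $C,c>0$, including those implicit in $\asymp$, depend only on $S,\underline a,\overline a$ and, for regular data, on the Lipschitz constant of $A$. **They do not depend on $\varepsilon$ or $K$.**

We use Korn's inequality mostly in the following form. On a bounded Lipschitz domain, a bounded linear map on $H^1$ that vanishes on rigid motions is bounded by $C\|e(\cdot)\|_{L^2}$.

### 2.2. The stiffness of the support

If $A\in C([0,1];L^\infty(S))$, let $\mathsf A(t,y)=A(0,y)$. Otherwise let $\mathsf A(t,y)=A(\varepsilon t,y)$ for $t<1/\varepsilon$, and $\mathsf A=\underline a\,\mathrm{Id}$ for larger $t$. Put
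$$a_\Pi(V,W)=\int_\Pi\mathsf Ae(V):e(W).$$

Let $\mathcal D$ be the space of fields that lie in $H^1(\Pi_k)^3$ for every $k$ and have strain in $L^2(\Pi)$. Let $\mathcal D_0$ be the subspace of fields vanishing on $\Pi_2$. Call $V\in\mathcal D$ *balanced* if $a_\Pi(V,W)=0$ for all $W\in\mathcal D_0$. Let $\mathcal X$ be the space of balanced fields that belong to $H^1(\Pi)^3$.

For a rigid motion $r(\xi)=\tau+\omega\times\xi$, write $|r|=|(\tau,\omega)|$ and define $\Phi_r\in\mathcal X$ by
$$\Phi_r=r\text{ on }K,\qquad a_\Pi(\Phi_r,V)=0\quad\text{for all }V\in\mathcal X\text{ vanishing on }K. \tag{3}$$
Section 3 shows that $\Phi_r$ exists, is unique and decays exponentially.

For $q=(\zeta,\omega)\in\mathbb R^6$, let $Rq$ be the rigid motion $T^{-1}\zeta+\omega\times\xi$. Note that $|R^{-1}r|\le|r|$. The *stiffness of the support* is the bilinear form
$$\mathbf B(q,\bar q)=\varepsilon^{-1}a_\Pi(\Phi_{Rq},\Phi_{R\bar q})\qquad(q,\bar q\in\mathbb R^6).$$

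### 2.3. The one-dimensional model

Define
$$\mathcal Z=\{z=(\zeta,\omega)\in H^1(0,1)^6:\ z(1)=0,\ \zeta_\perp'=\omega\times\mathbf e_1\},$$
$$\mathcal W=\Big\{w\in H^1(S)^3:\ \int_Sw=0,\ \int_S(y_3w_2-y_2w_3)=0\Big\}.$$
For $z\in\mathcal Z$ and $w\in L^2(0,1;\mathcal W)$ put
$$u[z]=\zeta+(\omega\times y)_1\mathbf e_1,\qquad E(z,w)=(\zeta_1'\mathbf e_1+\omega'\times y)\odot\mathbf e_1+e_y(w).$$
These are the Bernoulli–Navier displacement and the limit strain of [1]. In the notation of that paper, $\omega=(-c,-\zeta_3',\zeta_2')$ and our $w$ is $(v_1,w_2,w_3)$.

The model is to find $(z,w)\in\mathcal Z\times L^2(0,1;\mathcal W)$ such that, for all $(\bar z,\bar w)$ in this space,
$$\langle AE(z,w),E(\bar z,\bar w)\rangle+\mathbf B(z(0),\bar z(0))=\langle f,u[\bar z]\rangle+\langle h,E(\bar z,\bar w)\rangle. \tag{4}$$
The boundary-layer strain is
$$P(s,y)=\varepsilon^{-1}e(\Phi_{Rz(0)})(s/\varepsilon,y).$$

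**Theorem 1.** Let $\mathrm{Err}=\|TU-u[z]\|+\|e^\varepsilon(U)-E(z,w)+P\|$.

**(a)** For all $A,f,h$, we have $\sup_K\mathrm{Err}\to0$ as $\varepsilon\to0$.

**(b)** For regular data, $\mathrm{Err}\le C\varepsilon^{1/2}N$.

**(c)** For regular data and symmetric $A$,
$$\|TU-u[\hat z]\|\le C\varepsilon N.$$
Here $(\hat z,\hat w)$ solves (4) with the end load $-\int_\Pi h(0,y):e(\Phi_{R\bar z(0)})\,d\xi$ added to the right side. In particular, $\hat z=z$ if $h(0,\cdot)=0$.

**(d)** For every $S$, every admissible $A$ and every choice of the sets $K$, the orders in (b) and (c) cannot be improved.

For $h=0$, part (c) says that the solution operators $f\mapsto TU$ and $f\mapsto u[z]$ differ by at most $C\varepsilon$ in operator norm on $L^2(\Omega)^3$.

### 2.4. Classification

For a scalar affine function $\ell$ on $\mathbb R^3$, put
$$Q_K(\ell)=\min\Big\{\int_{\mathbb R^3}|\nabla\phi|^2:\ \phi\in L^6(\mathbb R^3),\ \nabla\phi\in L^2,\ \phi=\ell\text{ on }K\Big\}.$$
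The minimizer is linear in $\ell$, so $Q_K$ is a nonnegative quadratic form. Completing the square gives
$$Q_K(\ell)=\kappa\,\ell(p)^2+M\nabla\ell\cdot\nabla\ell. \tag{5}$$
Up to normalization, $\kappa=Q_K(1)$ is the Newtonian capacity of $K$, the point $p$ is its centre of charge, and the symmetric matrix $M\ge0$ is its polarizability tensor (compare [12]). If $\kappa=0$, then $Q_K=0$ and we take $p=0$. None of these objects depends on $A$ or $S$.

Let $\mu_1\ge\mu_2\ge\mu_3$ be the eigenvalues of $M$, with orthonormal eigenvectors $n_1,n_2,n_3$. For $q=(\zeta,\omega)$ define
$$\begin{aligned}
\lambda_1&=\kappa/\varepsilon^3, & L_1q&=(\zeta+\varepsilon\,\omega\times p)_\perp\in\mathbb R^2,\\
\lambda_2&=\kappa/\varepsilon, & L_2q&=(\zeta+\omega\times p)_1,\\
\lambda_3&=\mu_1/\varepsilon, & L_3q&=(\omega\cdot n_2,\ \omega\cdot n_3),\\
\lambda_4&=\mu_2/\varepsilon, & L_4q&=\omega\cdot n_1 .
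\end{aligned}$$

**Theorem 2.** We have $|p|\le C$, $\lambda_4\le\lambda_3\le C\lambda_2$, and
$$\mathbf B(q,q)\asymp\sum_{j=1}^4\lambda_j|L_jq|^2 .$$

In particular, the matrix $L=(L_1,\dots,L_4):\mathbb R^6\to\mathbb R^6$ and its inverse are uniformly bounded.

Now let $\varepsilon\to0$ along a sequence, with arbitrary sets $K=K_\varepsilon$. After extracting a subsequence, $\lambda_j\to\lambda_j^0\in[0,\infty]$, $p\to p^0$ and $n_k\to n_k^0$. Hence $L\to L^0$, an invertible matrix. The *pattern* is the quadruple $(\lambda_1^0,\dots,\lambda_4^0)$ with each finite positive entry replaced by $*$. Put
$$\mathcal V=\{q\in\mathbb R^6:\ L_j^0q=0\text{ whenever }\lambda_j^0=\infty\}.$$

**Theorem 3.**

**(a)** Along a further subsequence there is a bilinear form $\mathcal B$ on $\mathcal V$, independent of $f$ and $h$, such that
$$\mathcal B(q,q)\asymp\sum_{\lambda_j^0<\infty}\lambda_j^0|L_j^0q|^2$$
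and
$$\|TU-u[z^0]\|+\|e^\varepsilon(U)-E(z^0,w^0)+P\|\to0 .$$
Here $(z^0,w^0)$ solves (4) with $\mathcal B$ in place of $\mathbf B$ and with the constraints $z(0),\bar z(0)\in\mathcal V$.

**(b)** The pattern is one of the twelve below. Different patterns give different limit problems. For every $S$ and $A$, each pattern is realized by three discs on the end face.

| Dirichlet conditions at $s=0$ | codim $\mathcal V$ | Patterns | Ranks of $\mathcal B$ |
|---|---|---|---|
| none | 0 | $(0,0,0,0)$, $(*,0,0,0)$ | 0, 2 |
| $\zeta_\perp=0$ | 2 | $(\infty,0,0,0)$, $(\infty,*,0,0)$, $(\infty,*,*,0)$, $(\infty,*,*,*)$ | 0, 1, 3, 4 |
| ball joint: also $(\zeta+\omega\times p^0)_1=0$ | 3 | $(\infty,\infty,0,0)$, $(\infty,\infty,*,0)$, $(\infty,\infty,*,*)$ | 0, 2, 3 |
| hinge: also $\omega\times n_1^0=0$ | 5 | $(\infty,\infty,\infty,0)$, $(\infty,\infty,\infty,*)$ | 0, 1 |
| clamp: $\zeta=\omega=0$ | 6 | $(\infty,\infty,\infty,\infty)$ | 0 |

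**(c)** Suppose the pattern contains no $*$, so that $\mathcal B=0$. Let $\delta$ be the largest of the numbers $\lambda_j$ with $\lambda_j^0=0$ and $1/\lambda_j$ with $\lambda_j^0=\infty$. Then
$$\|P\|\le C\delta^{1/2}N_0,\qquad \|E(z-z^0,w-w^0)\|\le C(\delta+|L-L^0|)N_0 .$$

For instance, the end is asymptotically free if and only if $\kappa/\varepsilon^3\to0$. It is asymptotically clamped if and only if $\mu_2/\varepsilon\to\infty$. No sequence of sets $K$ produces exactly one or exactly four Dirichlet conditions.

The electrostatic quantities determine $\mathcal V$ exactly, and the quadratic form of $\mathcal B$ up to constants. The exact value of $\mathcal B$ depends on $A$ and is given by (19) below.

**Corollary 4.** Let $K_\varepsilon$ be measurable subsets of $\{0\}\times\overline S$ of area $\alpha_\varepsilon$. Every limit has at least $2$, $3$, $5$ or $6$ Dirichlet conditions if, respectively,
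$$\alpha_\varepsilon\gg\varepsilon^6,\qquad\alpha_\varepsilon\gg\varepsilon^2,\qquad\alpha_\varepsilon\gg\varepsilon^{2/3},\qquad\alpha_\varepsilon\gg\varepsilon^{1/2}.$$
Each conclusion fails for some sets whose area is of the order of the threshold.

## 3. The half-cylinder

Fix $\eta(t)=\min\{1,(2-t)_+\}$.

**Lemma 5.** There is $\gamma>0$, depending only on $S,\underline a,\overline a$, with the following property. For each balanced $V$ there is a unique rigid motion $r_\infty(V)$ such that $V-r_\infty(V)\in H^1(\Pi)^3$. Moreover,
$$\|e^{\gamma t}(V-r_\infty(V))\|_{H^1(\Pi)}\le C\|e(V)\|_{L^2(\Pi)}.$$

*Proof.* Let $\Delta_j=(j,j+1)\times S$ and $I_j=\int_{t>j}|e(V)|^2$. By Korn's inequality there are rigid motions $r_j$ with $\|V-r_j\|_{H^1(\Delta_j)}^2\le C(I_j-I_{j+1})$.

For $j\ge2$, test the balance condition with $\min\{1,(t-j)_+\}(V-r_j)\in\mathcal D_0$. This gives $I_{j+1}\le C(I_j-I_{j+1})$. Hence $I_j\le Ce^{-4\gamma j}I_0$ for some $\gamma>0$.

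Korn's inequality on $(k,k+2)\times S$ gives $\|r_{k+1}-r_k\|_{H^1(\Delta_k)}\le CI_k^{1/2}$. Since rigid motions are affine,
$$\sum_{k\ge j}\|r_{k+1}-r_k\|_{H^1(\Delta_j)}\le C\sum_{k\ge j}(1+k-j)I_k^{1/2}\le Ce^{-2\gamma j}I_0^{1/2}.$$
So $r_k$ converges to a rigid motion $r_\infty$, and $\|V-r_\infty\|_{H^1(\Delta_j)}\le Ce^{-2\gamma j}I_0^{1/2}$. Multiplying by $e^{\gamma j}$, squaring and summing gives the estimate. Uniqueness holds because no nonzero rigid motion lies in $L^2(\Pi)$. ∎

Thus $\mathcal X$ is a closed subspace of $H^1(\Pi)^3$ on which $\|e(\cdot)\|_{L^2(\Pi)}$ is an equivalent norm. It contains every $H^1$ field that vanishes for $t>2$, and in particular $\eta r$. By the Lax–Milgram lemma, (3) has a unique solution, which is linear in $r$. Testing (3) with $\Phi_r-\Phi$ gives
$$\|e(\Phi_r)\|_{L^2(\Pi)}\le C\|e(\Phi)\|_{L^2(\Pi)}\qquad\text{for all }\Phi\in\mathcal X\text{ with }\Phi=r\text{ on }K. \tag{6}$$

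**Lemma 6.** There is a linear map $\pi$ from $\mathcal D$ to the rigid motions, independent of $K$, such that
$$|\pi V|\le C\|V\|_{H^1(\Pi_2)},\qquad \pi r=r\text{ for rigid }r,\qquad \pi=0\text{ on }\mathcal X.$$
If $V\in\mathcal D$ equals a rigid motion $\bar r$ on $K$, then
$$a_\Pi(\Phi_r,V)=a_\Pi(\Phi_r,\Phi_{\bar r-\pi V}). \tag{7}$$

*Proof.* By Korn's inequality on each $\Pi_k$, the space $\mathcal D_0$ is complete for the norm $\|e(\cdot)\|_{L^2(\Pi)}$. So there is a unique $V_0\in\mathcal D_0$ such that $V-V_0$ is balanced, and $\|e(V_0)\|_{L^2}\le C\|e(V)\|_{L^2}$. Put $\pi V=r_\infty(V-V_0)$.

This map fixes rigid motions and vanishes on $\mathcal X$ and on $\mathcal D_0$. Hence $\pi V$ depends only on $V|_{\Pi_2}$. Replace $V$ by a bounded $H^1(\Pi)$ extension of this restriction. Lemma 5 then gives $\|V-\pi V\|_{H^1(\Pi_2)}\le C\|V\|_{H^1(\Pi_2)}$, which proves the bound.

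Finally, $V_1=V-V_0-\pi V$ belongs to $\mathcal X$ and equals $\bar r-\pi V$ on $K$. Since $\Phi_r$ is balanced, $a_\Pi(\Phi_r,V)=a_\Pi(\Phi_r,V_1)$. Apply (3) to $V_1-\Phi_{\bar r-\pi V}$. ∎

For $V\in\mathcal H$ we extend $\tilde V$ by zero to $t>1/\varepsilon$, so that $\tilde V\in\mathcal D$.

## 4. Proof of Theorem 1

### 4.1. Uniform bounds for the model

The map $Dz=(\zeta_1',\omega')$ is an isomorphism from $\mathcal Z$ onto $L^2(0,1)^4$. We can write $E(z,w)(s)=\mathsf E(Dz(s),w(s))$ with a fixed linear map $\mathsf E$ on $\mathbb R^4\times\mathcal W$. It satisfies
$$|g|+\|w\|_{H^1(S)}\le C\|\mathsf E(g,w)\|_{L^2(S)}. \tag{8}$$

For $g=0$, (8) follows from Poincaré's inequality and the planar Korn inequality. Since $g$ ranges over a finite-dimensional space, it remains to check that $\mathsf E$ is injective. If $\mathsf E(g,w)=0$, the $11$ entry shows that the stretching and bending components of $g$ vanish. The $12$ and $13$ entries then say that the torsion component times $(-y_3,y_2)$ is a gradient. So that component vanishes too, and then $w=0$.

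Thus (4) is well posed, and
$$\|E(z,w)\|^2+\mathbf B(z(0),z(0))\le CN_0^2. \tag{9}$$

Write $E=E(z,w)$ and $\sigma=AE-h$. Define the reaction $\beta\in\mathbb R^6$ by $\beta\cdot\bar q=\mathbf B(z(0),\bar q)$. Equation (4) becomes
$$\langle\sigma,E(\bar z,\bar w)\rangle+\beta\cdot\bar z(0)=\langle f,u[\bar z]\rangle. \tag{10}$$
Fix a linear lifting $q\mapsto z_q\in\mathcal Z$ with polynomial components and $z_q(0)=q$. Testing (10) with $(z_q,0)$ gives
$$|\beta|\le CN_0, \tag{11}$$
however large $\mathbf B$ is. By (10), for fixed $A,f,h$ the pair $(z,w)$ is an affine function of $\beta$, and this function does not depend on $\varepsilon$ or $K$. Therefore *the triples $(z,w,\sigma)$ lie in a compact set independent of $\varepsilon$ and $K$.*

For regular data we also have
$$\|Dz\|_{H^1(0,1)}+\|w\|_{H^1(0,1;\mathcal W)}+\|\sigma\|_{H^1(0,1;L^2(S))}\le CN. \tag{12}$$
To prove this, define $m(s)\in\mathbb R^4$ by $m(s)\cdot g=\int_S\sigma(s):\mathsf E(g,0)$. Then $\|m\|_{L^2}\le CN_0$.

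Test (10) with compactly supported $\bar z$, noting that $D\bar z=(\bar\zeta_1',\bar\omega_1',-\bar\zeta_3'',\bar\zeta_2'')$. The first two components of $m$ have first derivatives bounded in $L^2$ by $C\|f\|$. The last two have second derivatives bounded in $H^{-1}$ by $C\|f\|$. Hence $\|m\|_{H^1}\le CN_0$.

Testing (10) with $(0,\bar w)$ as well, we find that for almost every $s$,
$$\int_SA(s)\mathsf E(Dz(s),w(s)):\mathsf E(\bar g,\bar w)=m(s)\cdot\bar g+\int_Sh(s):\mathsf E(\bar g,\bar w)\qquad\forall(\bar g,\bar w)\in\mathbb R^4\times\mathcal W.$$
The operator on the left is Lipschitz in $s$ and uniformly coercive by (8). So its inverse is Lipschitz in $s$. The right side is $H^1$ in $s$, and (12) follows.

### 4.2. Reduction of test functions

Direct computation gives, for functions $\tau(s)$ and $\omega(s)$,
$$e^\varepsilon(\tau+\omega\times y)=(\tau'-\varepsilon^{-1}\omega\times\mathbf e_1+\omega'\times y)\odot\mathbf e_1. \tag{13}$$

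**Lemma 7.** For each $V\in\mathcal H$ there are $z^V\in\mathcal Z$, $w^V\in L^2(0,1;\mathcal W)$ and $v\in\mathcal H$ such that
$$e^\varepsilon(V)=E(z^V,w^V)+\partial_sv\odot\mathbf e_1$$
and
$$\begin{aligned}
\|Dz^V\|+\|\partial_sv\|&\le C\|V\|_\varepsilon,\\
\|TV-u[z^V]\|+\|v\|&\le C\varepsilon\|V\|_\varepsilon,\\
|R^{-1}\pi\tilde V-z^V(0)|+\|v(0,\cdot)\|_{L^2(S)}&\le C\varepsilon^{1/2}\|V\|_\varepsilon .
\end{aligned}$$
In particular, $\|TV\|\le C\|V\|_\varepsilon$.

*Proof.* Write $V=\tau(s)+\omega(s)\times y+v$, where $\tau+\omega\times y$ is the $L^2(S)$-orthogonal projection of $V(s,\cdot)$ onto the six-dimensional space of such fields. Then $\tau,\omega,v$ vanish at $s=1$. Put $g=\tau'-\varepsilon^{-1}\omega\times\mathbf e_1$.

The quantities $\partial_t\tilde\omega$, $\partial_t\tilde\tau-\tilde\omega\times\mathbf e_1$ and $\tilde v$ vanish when $\tilde V$ is rigid. Cover $\Pi_{1/\varepsilon}$ by blocks of unit length with overlap at most two, and apply Korn's inequality on each. Summing and using (1) gives
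$$\|\omega'\|+\|g\|+\|\partial_sv\|+\varepsilon^{-1}\|v\|\le C\|V\|_\varepsilon .$$

Define $z^V=(\zeta,\omega)$ by $\zeta_1=\tau_1$ and $\zeta_\perp(s)=-\int_s^1\omega\times\mathbf e_1$. Since $\zeta_1'=g_1$, the first estimate holds. Also $(T\tau-\zeta)'=\varepsilon g_\perp$, so $\sup|T\tau-\zeta|\le C\varepsilon\|V\|_\varepsilon$. The second estimate now follows from
$$TV-u[z^V]=T\tau-\zeta+\varepsilon(\omega\times y)_\perp+Tv.$$

The map $\tilde V\mapsto\pi\tilde V-(\tau(0)+\omega(0)\times\xi)$ is bounded on $H^1(\Pi_2)^3$ and vanishes on rigid motions. By Korn's inequality and (1), its value is at most $C\varepsilon^{1/2}\|V\|_\varepsilon$. Apply $R^{-1}$ and use the bound on $T\tau-\zeta$. Together with $\|v(0,\cdot)\|^2_{L^2(S)}\le2\|v\|\,\|\partial_sv\|$, this gives the third estimate.

Finally, $H^1(S)^3=\mathcal W\oplus\ker e_y$. Let $w^V$ be the $\mathcal W$-component of $(g\cdot y)\mathbf e_1+\varepsilon^{-1}v$. Since $e_y((g\cdot y)\mathbf e_1)=g_\perp\odot\mathbf e_1$, the strain identity follows from (13). ∎

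### 4.3. An admissible approximate solution

**Smoothing.** Take a triple $(z^\circ,w^\circ,\sigma^\circ)$ with $z^\circ\in\mathcal Z$ and $z^\circ(0)=z(0)$, for which the norms in (12) are finite. Let $N_1$ be the sum of these norms and $N_0$. Put
$$d=\|E-E(z^\circ,w^\circ)\|+\|\sigma-\sigma^\circ\|.$$

For regular data we take $(z,w,\sigma)$ itself, so $d=0$ and $N_1\le CN$. In general we mollify $Dz,w,\sigma$ in $s$ and add a lifting $z_q$ to restore the end value. By the compactness proved in §4.1, we can make $d$ smaller than any prescribed number, with a bound on $N_1$ independent of $\varepsilon$ and $K$.

**The outer field.** Let $r=Rz(0)$ and $Y_0=T^{-1}\zeta^\circ+\omega^\circ\times y+\varepsilon w^\circ$. By (13),
$$e^\varepsilon(Y_0)=E(z^\circ,w^\circ)+\varepsilon\,\partial_sw^\circ\odot\mathbf e_1.$$

The field $\tilde Y_0-\varepsilon\tilde w^\circ-r$ vanishes at $t=0$, and its strain is bounded pointwise by $C\varepsilon N_1$. Also, $\tilde w^\circ$ has $H^1$ norm at most $CN_1$ on every block of length two. Korn's inequality therefore gives $\|\tilde Y_0-r\|_{H^1(\Pi_2)}\le C\varepsilon N_1$.

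Define $Y\in\mathcal H$ by
$$\tilde Y=\tilde Y_0-\eta(t)(\tilde Y_0-r)-\eta(\varepsilon^{-1}-t)\,\varepsilon\tilde w^\circ.$$
Then $\tilde Y=r$ on $\Pi_1$. The difference $Y-Y_0$ is supported in two slabs of width $2\varepsilon$, and $\|Y-Y_0\|_\varepsilon\le C\varepsilon^{1/2}N_1$ by (1). With $\Xi=e^\varepsilon(Y)-E$ we obtain
$$\|\Xi\|\le C(d+\varepsilon^{1/2}N_1),\qquad\|TY-u[z]\|\le C(d+\varepsilon N_1),\qquad|\pi\tilde Y-r|\le C\varepsilon N_1. \tag{14}$$
For regular data, the Cauchy–Schwarz inequality on the two slabs also gives, for every matrix field $F$,
$$|\langle F,\Xi\rangle|\le C\varepsilon N\sup_s\|F(s)\|_{L^2(S)}. \tag{15}$$

**The boundary layer.** Put $\Psi(s,y)=\min\{1,2-2s\}\,\Phi_r(s/\varepsilon,y)$, which belongs to $\mathcal H$. By (9) and Lemma 5, $\|e^{\gamma t}\Phi_r\|_{H^1(\Pi)}\le C\varepsilon^{1/2}N_0$. Hence
$$\|e^{\gamma s/\varepsilon}P\|\le CN_0,\qquad\|\Psi\|+\|e^\varepsilon(\Psi)-P\|\le C\varepsilon N_0. \tag{16}$$

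Let
$$\theta=\varepsilon+\operatorname*{ess\,sup}_\Omega\,e^{-\gamma s/\varepsilon}|A(s,y)-\mathsf A(s/\varepsilon,y)|.$$
By the choice of $\mathsf A$, we have $\theta\to0$, and $\theta\le C\varepsilon$ for regular data.

Suppose $V\in\mathcal H$ and $\tilde V$ equals a rigid motion $\bar r$ on $K$. Changing variables and applying (7) gives
$$\langle\mathsf A(s/\varepsilon,y)P,e^\varepsilon(V)\rangle=\varepsilon^{-1}a_\Pi(\Phi_r,\tilde V)=\beta\cdot R^{-1}(\bar r-\pi\tilde V).$$
So, by (16),
$$\big|a_\varepsilon(\Psi,V)-\beta\cdot R^{-1}(\bar r-\pi\tilde V)\big|\le C\theta N_0\|V\|_\varepsilon. \tag{17}$$

Both $\tilde Y$ and $\tilde\Psi$ equal $r$ on $K$. Therefore $W=Y-\Psi$ belongs to $\mathcal H_K$.

### 4.4. Proof of (a) and (b)

Let $V\in\mathcal H_K$. Use Lemma 7 and test (10) with $(z^V,w^V)$. This gives
$$\begin{aligned}
a_\varepsilon(W,V)-\mathcal L(V)={}&\langle A\Xi,e^\varepsilon(V)\rangle+\langle\sigma\mathbf e_1,\partial_sv\rangle+\langle f,u[z^V]-TV\rangle\\
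&+\beta\cdot\big(R^{-1}\pi\tilde V-z^V(0)\big)-\big(a_\varepsilon(\Psi,V)+\beta\cdot R^{-1}\pi\tilde V\big).
\end{aligned}$$
The second term equals
$$\langle(\sigma-\sigma^\circ)\mathbf e_1,\partial_sv\rangle-\langle\partial_s\sigma^\circ\mathbf e_1,v\rangle-\int_S\sigma^\circ(0)\mathbf e_1\cdot v(0),$$
so Lemma 7 bounds it by $C(d+\varepsilon^{1/2}N_1)\|V\|_\varepsilon$. The first term is controlled by (14). The third and fourth are controlled by Lemma 7 and (11). The last is controlled by (17) with $\bar r=0$.

Taking $V=W-U$ yields
$$\|U-W\|_\varepsilon\le C(d+\varepsilon^{1/2}N_1+\theta N_0).$$
By (14), (16) and $\|TV\|\le C\|V\|_\varepsilon$, the same bound holds for $\mathrm{Err}$. For regular data this is (b). In general, take the supremum over $K$, let $\varepsilon\to0$, and then let the prescribed bound on $d$ tend to zero. This proves (a).

### 4.5. Proof of (c)

Take $f^*\in L^2(\Omega)^3$, and mark with a star all objects associated with the loads $(f^*,0)$. Write $\doteq$ for equality up to an error of at most $C\varepsilon N\|f^*\|$. By symmetry and §4.4,
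$$\begin{aligned}
\langle f^*,T(U-W)\rangle&=a_\varepsilon(U^*-W^*,U-W)+a_\varepsilon(U-W,W^*)\\
&\doteq\mathcal L(W^*)-a_\varepsilon(W,W^*).
\end{aligned}$$
We expand the last expression using three facts.

First, (12), (14) and (15) give
$$a_\varepsilon(Y,Y^*)-\langle h,e^\varepsilon(Y^*)\rangle=\langle\sigma+A\Xi,E^*+\Xi^*\rangle\doteq\langle\sigma,E^*\rangle.$$

Second, (17), (11) and the last bound in (14) give
$$a_\varepsilon(\Psi,Y^*)\doteq\beta\cdot R^{-1}(r^*-\pi\tilde Y^*)\doteq0.$$
In the same way $a_\varepsilon(\Psi^*,Y)\doteq0$.

Third, $\tilde\Psi^*=\Phi_{r^*}$ on $\Pi_2$, so $\pi\tilde\Psi^*=0$. Hence (17) gives $a_\varepsilon(\Psi,\Psi^*)\doteq\beta\cdot z^*(0)$.

Combining these facts with (14) and (16), we get
$$\langle f^*,TU-u[z]\rangle\doteq\langle f,u[z^*]\rangle-\langle\sigma,E^*\rangle-\beta\cdot z^*(0)-\langle h,P^*\rangle=-\langle h,P^*\rangle,$$
where the last equality is (10).

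We have $\|h(s)-h(0)\|_{L^2(S)}\le s^{1/2}N$ and $\int_0^1se^{-2\gamma s/\varepsilon}ds\le C\varepsilon^2$. Together with (16) and the exponential decay of $\Phi_{r^*}$, this gives
$$-\langle h,P^*\rangle\doteq-\int_\Pi h(0,y):e(\Phi_{r^*})=\langle f^*,u[\hat z-z]\rangle.$$
For the last equality, test the equation for $(\hat z-z,\hat w-w)$ with $(z^*,w^*)$ and use the symmetry of (4). Thus $\langle f^*,TU-u[\hat z]\rangle\doteq0$ for every $f^*$, which proves (c).

### 4.6. Proof of (d)

Fix a smooth function $\psi$ on $\overline S$ that has mean zero and is not affine.

For (b), take $f=0$ and $h=Ae_y(\psi\mathbf e_1)$. Then $z=0$, $w=\psi\mathbf e_1$ and $P=0$. The field $V=U-\varepsilon\psi\mathbf e_1$ satisfies $e^\varepsilon(V)=e^\varepsilon(U)-E$ and equals $-\varepsilon\psi\mathbf e_1$ at $s=1$. The Korn and trace inequalities on the last unit block of $\Pi_{1/\varepsilon}$ give
$$\varepsilon\operatorname{dist}_{L^2(S)}(\psi,\text{affine functions})\le C\varepsilon^{1/2}\|V\|_\varepsilon.$$
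So $\mathrm{Err}$ is at least a fixed multiple of $\varepsilon^{1/2}$.

For (c), fix $0\ne\chi\in C_c^\infty(1/2,1)$. The field $U=\varepsilon\chi(s)\psi(y)\mathbf e_1$ solves (2) with $f=0$ and $h=Ae^\varepsilon(U)$. Here $h(0,\cdot)=0$ and $N$ is bounded as $\varepsilon\to0$. The first component of every $u[\bar z]$ is affine in $y$. So $\|TU-u[\bar z]\|$ is at least a fixed multiple of $\varepsilon$ for every $\bar z\in\mathcal Z$. ∎

## 5. Proof of Theorem 2

Let $\phi_1$ be the minimizer for $Q_K(1)$, and fix $\chi\in C_c^\infty(\mathbb R^3)$ equal to $1$ near $\overline{\Pi_1}$. For $b\in\mathbb R^3$, the competitor $\chi\,(b\cdot\xi)\,\phi_1$ and Sobolev's inequality give
$$\kappa(b\cdot p)^2+Mb\cdot b=Q_K(b\cdot\xi)\le C\kappa|b|^2.$$
Hence $|p|\le C$ and $\mu_2\le\mu_1\le C\kappa$.

Next, for a rigid motion $r=\tau+\omega\times\xi$ with components $r_1,r_2,r_3$, we claim that
$$a_\Pi(\Phi_r,\Phi_r)\asymp\sum_{i=1}^3Q_K(r_i).$$
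For the lower bound, extend $\Phi_r|_{\Pi_2}$ boundedly to $H^1(\mathbb R^3)^3$. The components of the extension are competitors for $Q_K(r_i)$, and $\|\Phi_r\|^2_{H^1(\Pi)}\le Ca_\Pi(\Phi_r,\Phi_r)$ by Lemma 5.

For the upper bound, let $\phi$ be the vector of the three scalar minimizers. Then $\eta\phi|_\Pi$ belongs to $\mathcal X$ and equals $r$ on $K$. By Sobolev's inequality, its $H^1$ norm is at most $C\|\nabla\phi\|_{L^2(\mathbb R^3)}$. Now apply (6).

By (5),
$$\sum_iQ_K(r_i)=\kappa|r(p)|^2+\sum_{k=1}^3\mu_k|\omega\times n_k|^2 .$$
For $r=Rq$ we have $|r(p)|^2=\varepsilon^{-2}|L_1q|^2+|L_2q|^2$. The last sum equals
$$(\mu_2+\mu_3)(\omega\cdot n_1)^2+(\mu_1+\mu_3)(\omega\cdot n_2)^2+(\mu_1+\mu_2)(\omega\cdot n_3)^2 .$$
This lies between $\mu_1|L_3q|^2+\mu_2|L_4q|^2$ and twice that number. Dividing by $\varepsilon$ finishes the proof. ∎

## 6. Proofs of Theorem 3 and Corollary 4

### 6.1. Theorem 3(a)

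Let $\Lambda=\operatorname{diag}(\lambda_1,\lambda_1,\lambda_2,\lambda_3,\lambda_3,\lambda_4)$. The definition of $\mathbf B$ gives $|\mathbf B(q,\bar q)|^2\le C\,\mathbf B(q,q)\,\mathbf B(\bar q,\bar q)$. By Theorem 2 we can therefore write
$$\mathbf B(q,\bar q)=G\Lambda^{1/2}Lq\cdot\Lambda^{1/2}L\bar q,\qquad|G|\le C,\qquad GX\cdot X\ge c|X|^2, \tag{18}$$
for a $6\times6$ matrix $G$. On coordinates where $\Lambda$ vanishes we take $G$ to be the identity. Extract a subsequence along which $G\to G^0$. This extraction does not involve $f$ or $h$.

Split the six coordinates into groups $\mathrm I,\mathrm F,\mathrm O$, according to whether the limit of the diagonal entry of $\Lambda$ is infinite, finite and positive, or zero. For $q\in\mathcal V$ define $X[q]\in\mathbb R^6$ by
$$X[q]_{\mathrm O}=0,\qquad X[q]_{\mathrm F}=(\Lambda^0_{\mathrm F})^{1/2}(L^0q)_{\mathrm F},\qquad(G^0X[q])_{\mathrm I}=0.$$
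The block $G^0_{\mathrm{II}}$ is coercive, so $X[q]$ is well defined and $|X[q]|\asymp|X[q]_{\mathrm F}|$. Put
$$\mathcal B(q,\bar q)=G^0X[q]\cdot X[\bar q]=(G^0X[q])_{\mathrm F}\cdot X[\bar q]_{\mathrm F}. \tag{19}$$
This form satisfies the stated two-sided bound. Its rank is the number of coordinates in $\mathrm F$.

Let $X=\Lambda^{1/2}Lz(0)$. By (9) and (11), both $X$ and $\Lambda^{1/2}GX=L^{-\top}\beta$ are bounded by $CN_0$. Consider any subsequence along which $X\to X^0$ and $\beta\to\beta^0$. Since $(z,w)$ is a fixed affine function of $\beta$, it converges strongly to a pair $(z^0,w^0)$ that satisfies (10) with $\beta^0$.

Boundedness of $X$ gives $z^0(0)\in\mathcal V$. Boundedness of $\Lambda^{1/2}GX$ gives $(G^0X^0)_{\mathrm I}=0$. Passing to the limit in the other components of $X$, we find $X^0=X[z^0(0)]$. For $\bar q\in\mathcal V$ we have $(L^0\bar q)_{\mathrm I}=0$, so
$$\beta^0\cdot\bar q=\lim\beta\cdot L^{-1}L^0\bar q=\lim GX\cdot\Lambda^{1/2}L^0\bar q=\mathcal B(z^0(0),\bar q).$$
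Thus $(z^0,w^0)$ solves the limit problem. That problem has a unique solution, so $(z,w)$ and $X$ converge without further extraction. Theorem 1(a) completes the proof.

### 6.2. Theorem 3(c)

Now $\mathrm F$ is empty. The bounds on $z(0)$ and $\Lambda^{1/2}GX$ give
$$|X_{\mathrm O}|+|(GX)_{\mathrm I}|\le C\delta^{1/2}N_0.$$
Hence $c|X|^2\le GX\cdot X\le C\delta^{1/2}N_0|X|$. It follows that $\|P\|\le C|X|\le C\delta^{1/2}N_0$, and then that
$$|(Lz(0))_{\mathrm I}|+|(\Lambda^{1/2}GX)_{\mathrm O}|\le C\delta N_0 .$$

Put $\delta'=\delta+|L-L^0|$. The bound on the first term shows that there is $q$ with $z(0)-q\in\mathcal V$ and $|q|\le C\delta'N_0$. The bound on the second, together with $\beta\cdot\bar q=\Lambda^{1/2}GX\cdot L\bar q$, shows that $|\beta\cdot\bar q|\le C\delta'N_0|\bar q|$ for $\bar q\in\mathcal V$.

Subtract the limit equation from (10) and test with $(z-z^0-z_q,w-w^0)$. Coercivity gives $\|E(z-z^0,w-w^0)\|\le C\delta'N_0$.

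### 6.3. Theorem 3(b)

**The list is complete.** We have $\lambda_4\le\lambda_3\le C\lambda_2=C\varepsilon^2\lambda_1$. If $\lambda_1^0<\infty$, the other three limits vanish, which gives two patterns. If $\lambda_1^0=\infty$, the other three symbols are nonincreasing in the order $0<*<\infty$, which gives ten.

**The limits are different.** By (16), $P$ tends weakly to zero. So $E(z^0,w^0)$ is the weak limit of $e^\varepsilon(U)$, and by (8) this limit determines $(z^0,w^0)$.

By (8) again, every continuous linear functional on the limit space has the form $\langle h,E(\cdot,\cdot)\rangle$. Hence every element of that space is the solution for some load. The solutions therefore determine $\mathcal V$ and, through the equation, $\mathcal B$. The twelve pairs $(\operatorname{codim}\mathcal V,\operatorname{rank}\mathcal B)$ in the table are distinct.

**All patterns occur.** For a measurable set $K$ in the plane $t=0$, the Sobolev trace inequality gives
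$$Q_K(\ell)\ge c\|\ell\|^2_{L^4(K)}. \tag{20}$$
Let $K$ consist of three discs of radius $\rho$ in this plane, with centres $c_0=0$, $c_1=d_1\mathbf e_2$ and $c_2=d_2\mathbf e_3$, where $4\rho\le d_2\le d_1$. Then
$$Q_K(\ell)\asymp\rho\sum_{k=0}^2\ell(c_k)^2+\rho^3|(\nabla\ell)_\perp|^2 .$$
The lower bound follows from (20) by scaling on each disc. For the upper bound, multiply $\ell(0,y)$ by cutoffs supported in the three disjoint balls $B(c_k,2\rho)$.

Since $Mb\cdot b=\min_{\tau\in\mathbb R}Q_K(\tau+b\cdot\xi)$, we get $Mb\cdot b\asymp\rho(d_1^2b_2^2+d_2^2b_3^2)$. Thus
$$\kappa\asymp\rho,\qquad\mu_1\asymp\rho d_1^2,\qquad\mu_2\asymp\rho d_2^2.$$
Fix $d_0>0$ such that $S$ contains the disc of radius $2d_0$ about $0$. The following choices, with $d_2\le d_1$, give all twelve patterns.

- $\rho\in\{\varepsilon^4,\varepsilon^3,\varepsilon^2\}$ and $d_1=d_2=d_0$ give the three patterns with second entry $0$.
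- $\rho=\varepsilon$ and $d_1,d_2\in\{\varepsilon^{1/2},d_0\}$ give the three with second entry $*$.
- $\rho=\varepsilon^{1/2}$ and $d_1,d_2\in\{\varepsilon^{1/3},\varepsilon^{1/4},d_0\}$ give the six with second entry $\infty$. ∎

### 6.4. Corollary 4

For a set $K$ of area $\alpha>0$ in the end face, we show that
$$\kappa\ge c\alpha^{1/2},\qquad\mu_1\ge c\alpha^{3/2},\qquad\mu_2\ge c\alpha^2/\operatorname{diam}K. \tag{21}$$
The four assertions then follow from Theorem 3.

The first bound is (20) with $\ell=1$. For the second, at least half of the area of $K$ lies at distance at least $c\alpha^{1/2}$ from $p$. So
$$3\mu_1\ge\sum_iQ_K(\xi_i-p_i)\ge c\,\big\||\xi-p|\big\|^2_{L^4(K)}\ge c\alpha^{3/2}.$$

For the third, let $b\perp\mathbf e_1$ be a unit vector and let $\phi$ be the minimizer for $Q_K(b\cdot(\xi-p))$. On almost every plane parallel to $\mathbf e_1$ and $b$, with coordinates $(t,x)$, the two-dimensional trace inequality gives
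$$\int_{\mathbb R^2}|\nabla\phi|^2\,dt\,dx\ge c\iint\frac{|\phi(0,x)-\phi(0,x')|^2}{|x-x'|^2}\,dx\,dx'\ge c\,l^2.$$
Here $l$ is the length of the slice of $K$. The last inequality holds because the integrand equals $1$ when both points lie in that slice.

Integrating over the planes and using the Cauchy–Schwarz inequality gives $Mb\cdot b\ge c\alpha^2/\operatorname{diam}K$. This holds for all unit vectors of a two-dimensional space, so it bounds $\mu_2$ from below.

It remains to show sharpness. For a disc, scaling gives $\kappa\asymp\alpha^{1/2}$ and $\mu_1\asymp\alpha^{3/2}$, so the first three thresholds are sharp.

For the fourth, take the strip $K=\{0\}\times(0,d_0)\times(0,\alpha/d_0)$. The function $\xi_3(1-\operatorname{dist}(\xi,K)/\alpha)_+$ has gradient bounded by $C$ and support of volume at most $C\alpha^2$. So $M\mathbf e_3\cdot\mathbf e_3\le C\alpha^2$. Also $M\mathbf e_1=0$, because $Q_K(\xi_1)=0$. Hence $\mu_2\le C\alpha^2$. For $\alpha=\varepsilon^{1/2}$ the number $\lambda_4$ stays bounded, so no limit is a clamp. ∎

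## 7. The single patch

We finish by recovering the theorem of [1], including its formulas. Let $A$ be continuous on $\overline\Omega$, and let $K=\{0\}\times\rho S_0$ with $\rho=r^\varepsilon$. In this section constants may also depend on $S_0$. If $\rho$ is bounded below, (21) gives the clamp. So assume that $\rho\to0$.

Let $Z=(0,\infty)\times\mathbb R^2$ and $D^{1,2}(Z)=\{\varphi\in L^6(Z):\nabla\varphi\in L^2\}$. For $X=(\tau,\omega)$, let $\varphi_X\in D^{1,2}(Z)^3$ be the half-space potential of [1]. It equals $\tau+\omega\times x$ on $\{0\}\times S_0$, and
$$\int_ZA(0)e(\varphi_X):e(\bar\varphi)=0$$
for all $\bar\varphi\in D^{1,2}(Z)^3$ vanishing on that patch. Put $\varphi_X^\rho(x)=\Phi_{\tau+\omega\times\xi/\rho}(\rho x)$ on $\rho^{-1}\Pi$.

We claim that $e(\varphi^\rho_X)$, extended by zero, converges to $e(\varphi_X)$ in $L^2(Z)$. Fix a smooth field $\varphi^\circ$ of bounded support that equals $\tau+\omega\times x$ on the patch. For small $\rho$, its rescaling belongs to $\mathcal X$. By (6), Lemma 5 and Sobolev's inequality, $\varphi^\rho_X$ is bounded in $L^6$ and its gradient is bounded in $L^2$.

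Test fields of bounded support are admissible in (3) for small $\rho$. They are dense among the half-space test fields, by cutting off at infinity. So every weak limit of $\varphi_X^\rho$ is $\varphi_X$. Testing (3) with $\varphi_X^\rho-\varphi^\circ$ shows that the energies converge, and coercivity then gives strong convergence.

Consequently (18) holds with
$$L=\mathrm{Id},\qquad\Lambda=\operatorname{diag}\Big(\frac\rho\varepsilon,\frac\rho{\varepsilon^3},\frac\rho{\varepsilon^3},\frac{\rho^3}\varepsilon,\frac{\rho^3}\varepsilon,\frac{\rho^3}\varepsilon\Big),$$
and with $G$ converging to the coercive matrix defined by
$$G^0X\cdot\bar X=\int_ZA(0)e(\varphi_X):e(\varphi_{\bar X}).$$

The argument of §6.1 applies to this factorization and gives the seven regimes of [1]. The condition $(G^0X[q])_{\mathrm I}=0$ is the one that defines the potentials $\hat\varphi^1$ and $\hat\psi^i$ there, and (19) is the form $\mathcal B$ of that paper. Moreover,
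$$P=(\varepsilon\rho^3)^{-1/2}\,e(\varphi_{X[z^0(0)]})\Big(\frac{s}{\varepsilon\rho},\frac y\rho\Big)+o(1)\qquad\text{in }L^2(\Omega).$$
So $-P$ is asymptotically the corrector of [1].

The argument of §6.2 also applies. With Theorem 1 it gives rates of convergence to the limits of [1] in the noncritical regimes. For example, suppose that $A$ is symmetric and Lipschitz, $h=0$, and $\varepsilon\ll r^\varepsilon\ll\varepsilon^{1/3}$. Then, for small $\varepsilon$,
$$\|TU-u[z^0]\|\le C\Big(\frac{\varepsilon}{r^\varepsilon}+\frac{(r^\varepsilon)^3}{\varepsilon}\Big)\|f\| .$$

## References

1. J. Casado-Díaz, M. Luna-Laynez, F. Murat, *Asymptotic behavior of an elastic beam fixed on a small part of one of its extremities*, C. R. Acad. Sci. Paris, Ser. I 338 (2004), 975–980; arXiv:math/0407459.
2. J. Casado-Díaz, M. Luna-Laynez, F. Murat, *The behavior of a beam fixed on small sets of one of its extremities*, Discrete Contin. Dyn. Syst. 34 (2014), 4039–4070.
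3. F. Murat, A. Sili, *Comportement asymptotique des solutions du système de l'élasticité linéarisée anisotrope hétérogène dans des cylindres minces*, C. R. Acad. Sci. Paris, Ser. I 328 (1999), 179–184.
4. H. Irago, J. M. Viaño, *Error estimation in the Bernoulli–Navier model for elastic rods*, Asymptot. Anal. 21 (1999), 71–87.
5. S. A. Nazarov, A. S. Slutskij, *One-dimensional equations of deformation of thin slightly curved rods. Asymptotical analysis and justification*, Izv. Math. 64 (2000), 531–562.
6. D. Z. Bare, J. Orlik, G. Panasenko, *Asymptotic dimension reduction of a Robin-type elasticity boundary value problem in thin beams*, Appl. Anal. 93 (2014).
7. K. Cherednichenko, I. Velčić, J. Žubrinić, *Operator-norm resolvent estimates for thin elastic periodically heterogeneous rods in moderate contrast*, arXiv:2112.06265.
8. G. Buttazzo, G. Cardone, S. A. Nazarov, *Thin elastic plates supported over small areas, I and II*, arXiv:1507.03903 and arXiv:1601.04912.
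9. R. A. Toupin, *Saint-Venant's principle*, Arch. Rational Mech. Anal. 18 (1965), 83–96.
10. R. D. Gregory, F. Y. M. Wan, *Decaying states of plane strain in a semi-infinite strip and boundary conditions for plate theory*, J. Elasticity 14 (1984), 27–64.
11. G. Griso, *Decompositions of displacements of thin structures*, J. Math. Pures Appl. 89 (2008), 199–223.
12. M. Schiffer, G. Szegő, *Virtual mass and polarization*, Trans. Amer. Math. Soc. 67 (1949), 130–205.
13. D. R. Adams, L. I. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.
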